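\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\seq}{\subseteq}
\newcommand{\noit}[1]{\noindent\textit{#1}}
\newcommand{\claim}{\hfill$\dashv_{\text{\scriptsize{claim}}}$}
\newcommand{\one}{\mathbf{1}}

\newcommand{\bbar}{\bar{b}}
\newcommand{\cbar}{\bar{c}}
\newcommand{\dbar}{\bar{d}}
\newcommand{\ubar}{\bar{u}}
\newcommand{\vbar}{\bar{v}}
\newcommand{\xbar}{\bar{x}}
\newcommand{\ybar}{\bar{y}}
\newcommand{\zbar}{\bar{z}}

\def\N{\mathbb N}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\Z{\mathbb Z}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}

\def\Th{\operatorname{Th}}
\def\indd{\operatorname{ind}}
\def\dcl{\operatorname{dcl}}
\def\RCF{\mathrm{RCF}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
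\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}

\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\newtheorem{alphacorollary}[alphatheorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}

\title{Sparsity and counting in definably complete fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An expansion of an ordered field is definably complete if it satisfies the least upper bound axiom for definable sets. We show that this axiom implies neither the pigeonhole principle for closed, bounded, discrete sets nor Brouwer's fixed point theorem. This refutes conjectures of Fornasiero \cite{Fo} and of Fornasiero and Hieronymi \cite{FoHi}. The counterexample is explicit, locally o-minimal, NIP, and decidable. We obtain it by placing a suitable structure on a sparse subset of a real closed field and controlling the expansion through the induced structure on that subset, as Conant \cite{Co} does for expansions of $(\Z,+,0)$. The same method determines exactly which first-order counting principles follow from definable completeness. Finally, we use a theorem of Ajtai \cite{Aj} to construct a definably complete field in which the unit interval has outer measure less than $1$.
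\end{abstract}

\maketitle

\section{Introduction}

A \emph{definably complete field} is an expansion $\cK$ of an ordered field $K$ in which every nonempty definable subset of $K$ with an upper bound has a supremum. Examples include the o-minimal expansions of real closed fields, and all structures elementarily equivalent to an expansion of the real field. Beginning with Miller \cite{Mi}, a good deal of real analysis has been recovered from this one axiom scheme. There are definable versions of the intermediate and extreme value theorems \cite{Mi}, the theorems of Kirszbraun and Helly \cite{AsFi}, the Baire category theorem \cite{Hi}, and Lebesgue's theorem on the differentiability of monotone functions \cite{FoHi}.

Results whose usual proofs involve counting have resisted this program. The substitute for a finite set in $\cK$ is a \emph{pseudo-finite} set, that is, a definable subset of $K$ which is closed, bounded, and discrete. One can argue by induction along such a set, but there is no evident way to assign it a size. This paper concerns the following problem.

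\begin{problem}\label{prob}
Do the following statements hold in every definably complete field?
\begin{enumerate}
\item Every definable injection from a pseudo-finite set to itself is surjective.
\item Every definable continuous map $[0,1]^2\to[0,1]^2$ has a fixed point.
\item The unit interval has outer measure $1$ (see Section \ref{sec:length}).
\end{enumerate}
\end{problem}

The first statement was conjectured by Fornasiero \cite{Fo}, and the other two by Fornasiero and Hieronymi \cite{FoHi}. All three are true for expansions of the real field, for o-minimal structures (see \cite{BeOt} for the second), and for definably complete fields which define a discrete subring \cite{FoHi}. The closest negative result that we know is due to Meir \cite{Me}. Answering a question of Schoutens \cite{Sc}, he found a definably complete, locally o-minimal expansion of a dense linear order in which the pigeonhole principle fails. (A structure is \emph{locally o-minimal} if each definable subset of the line agrees, near each point, with a finite union of points and intervals.) His structure does not expand a field. For fields, Rennet \cite{Re} showed that no recursive list of axioms captures the sentences true in all o-minimal structures. That argument goes through G\"odel's incompleteness theorem and does not decide any part of Problem \ref{prob}.

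We answer all three parts negatively. The first two fail together, in a structure which is very tame by other standards. Let $\RCF$ denote the theory of real closed ordered fields.

\begin{alphatheorem}\label{Athm:main}
Let $T$ be a complete o-minimal theory extending $\RCF$. Some model of $T$ has a definably complete, locally o-minimal, NIP expansion $\cK$ which defines
\begin{enumerate}[$(a)$]
\item a bijection between a pseudo-finite set and the same set with one point removed,
\item a bijection between a nonempty pseudo-finite set and two disjoint copies of it, and
\item a continuous map $[0,1]^2\to[0,1]^2$ with no fixed point.
\end{enumerate}
If $T$ is decidable, for instance if $T=\RCF$, then $\Th(\cK)$ is decidable.
\end{alphatheorem}

The strategy comes from Conant's work \cite{Co} on expansions of $(\Z,+,0)$ by a sparse set $A$, which builds on Casanovas and Ziegler \cite{CaZi} and Palac\'{i}n and Sklinos \cite{PaSk}. There, one first shows that every formula is \emph{bounded}, meaning that the new quantifiers range only over $A$. Stability of the expansion then depends only on the structure $A^{\indd}$ which the group induces on $A$. One next uses the growth of $A$ to show that $A^{\indd}$ is nearly trivial. We carry out both steps with a real closed field in place of the group, and with definable completeness in place of stability.

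The first step is the following transfer theorem, proved in Section \ref{sec:bounded}. We call an expansion of a nonempty linear order \emph{inductive} if each nonempty definable subset of its universe has a least and a greatest element.

\begin{alphatheorem}\label{Athm:transfer}
Let $\cR$ be an o-minimal expansion of a real closed field, and suppose $R=\dcl(D)$. Let $\cD$ be an inductive expansion of $(D,<)$ in which all relations of $D^{\indd}$ are $0$-definable. Then the expansion $\cR_{\cD}$ of $\cR$ by $D$ and the relations of $\cD$ is definably complete and locally o-minimal. The set $D$ is pseudo-finite, and $\cR_{\cD}$ defines the same subsets of $D^k$ as $\cD$ does. If $\cD$ is NIP then so is $\cR_{\cD}$.
\end{alphatheorem}

To obtain bounded formulas we use test points, as in the ``natural-active collapse'' of Benedikt and Libkin \cite{BeLi} for finite sets. The observation needed here is that this argument uses finiteness only through induction. Friedman and Miller \cite{FrMi1,FrMi2} proved related results for sparse subsets of $\R$ carrying arbitrary extra structure, and \cite{CdHJR} studies such enrichments over $(\Z,+,0)$.

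Section \ref{sec:sparse} contains the second step. On a sufficiently sparse set, an o-minimal field induces nothing but the order. We are therefore free to choose $\cD$.

\begin{alphacorollary}\label{Acor}
Let $T$ be a complete o-minimal theory extending $\RCF$. Every inductive structure is, up to isomorphism and interdefinability, the full structure induced on a pseudo-finite set in some definably complete, locally o-minimal expansion of a model of $T$.
\end{alphacorollary}

Thus the first-order counting principles which follow from definable completeness are exactly those which follow from induction along a linear order (Corollary \ref{cor:conservative}). In Section \ref{sec:rotation}, we build two inductive structures from an irrational rotation, and these give parts $(a)$ and $(b)$ of Theorem \ref{Athm:main}. In Section \ref{sec:fixed}, we show that $(a)$ implies $(c)$ in any definably complete field.

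The third part of Problem \ref{prob} is treated in Section \ref{sec:length}, where we apply Theorem \ref{Athm:transfer} to a model of bounded arithmetic constructed by Ajtai \cite{Aj}.

\begin{alphatheorem}\label{Athm:length}
There is a locally o-minimal, definably complete field in which $[0,1]$ is covered by a definable family of open intervals of total length less than $1$.
\end{alphatheorem}

\section{Expansions of o-minimal fields by inductive structures}\label{sec:bounded}

Throughout the paper, ``definable'' allows parameters and ``$0$-definable'' does not. We use two standard properties of o-minimal expansions of real closed fields (see \cite{vdD}). The number of boundary points is uniformly bounded in any definable family of subsets of the line, and the definable closure of any set is an elementary substructure.

\begin{remark}\label{rem:pf}
Let $D$ be a definable subset of the line in an expansion of an ordered field. Suppose each nonempty definable subset of $D$ has a minimum and a maximum. Applying this to the sets $D\cap(a,\infty)$ and $D\cap(-\infty,a)$ shows that $D$ has no accumulation point $a$, and so $D$ is pseudo-finite. The converse holds in a definably complete field, since every subset of a pseudo-finite set is closed and bounded.
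\end{remark}

Fix an o-minimal expansion $\cR$ of a real closed field, with language $\cL$ and universe $R$. We write $\dcl$ for definable closure in $\cR$. Fix also a nonempty set $D\seq R$ and an expansion $\cD$ of $(D,<)$. Replacing functions by their graphs, we assume that the language $\cL'$ of $\cD$ is relational and disjoint from $\cL$.

\begin{definition}$~$
\begin{enumerate}
\item $D^{\indd}$ is the structure on $D$ whose relations are the sets $X\cap D^k$, where $X\seq R^k$ is $0$-definable in $\cR$.
\item $\cR_{\cD}$ is the expansion of $\cR$ by a predicate for $D$ and by the relations of $\cD$.
\item A formula in the language of $\cR_{\cD}$ is \textbf{bounded} if it has the form
\[
Q_1z_1\in D\ldots Q_mz_m\in D\ \psi(\xbar,\zbar),
\]
where each $Q_i$ is a quantifier and $\psi$ is a Boolean combination of $\cL$-formulas in the variables $\xbar,\zbar$ and atomic $\cL'$-formulas in the variables $\zbar$ alone.
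\end{enumerate}
\end{definition}

Up to equivalence in $\cR_{\cD}$, bounded formulas are closed under Boolean operations and quantification over $D$. They also include the atomic formulas. Indeed, if $S$ is a symbol of $\cL'$ and $t_1,\ldots,t_k$ are $\cL$-terms, then $S(t_1,\ldots,t_k)$ is equivalent to $\exists\zbar\in D^k(S(\zbar)\wedge\bigwedge_i z_i=t_i)$, and the predicate for $D$ is handled in the same way.

For the remainder of this section we assume the hypotheses of Theorem \ref{Athm:transfer}:
\begin{enumerate}[$(i)$]
\item $R=\dcl(D)$,
\item every relation of $D^{\indd}$ is $0$-definable in $\cD$, and
\item $\cD$ is inductive.
\end{enumerate}

\begin{lemma}\label{lem:extrema}$~$
\begin{enumerate}[$(a)$]
\item A subset of $D^k$ defined by a bounded formula, with parameters from $R$, is definable in $\cD$.
\item Suppose $S\seq D^k$ is nonempty and definable in $\cD$, and $h\colon R^k\to R$ is definable in $\cR$. Then $h$ attains a minimum and a maximum on $S$.
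\end{enumerate}
\end{lemma}
\begin{proof}
Part $(a)$. By $(i)$, each parameter is the value of a $0$-definable function of $\cR$ at a tuple from $D$. After absorbing these functions into the $\cL$-formulas, we may assume that all parameters lie in $D$. All variables now range over $D$, and so $(ii)$ allows us to replace each $\cL$-formula by an $\cL'$-formula.

Part $(b)$. Let $\prec$ be the lexicographic order on $D^k$. Applying $(iii)$ one coordinate at a time, we see that every nonempty $\cD$-definable subset of $D^k$ has a $\prec$-least and a $\prec$-greatest element. By part $(a)$, the relation $h(\ubar)\leq h(\vbar)$ on $D^k$ is definable in $\cD$.

Call $\ubar\in S$ a \emph{record} if $h(\ubar)\leq h(\vbar)$ for all $\vbar\in S$ with $\vbar\prec\ubar$. The $\prec$-least element of $S$ is a record, and so there is a $\prec$-greatest record $\ubar$. If $\{\vbar\in S:h(\vbar)<h(\ubar)\}$ were nonempty, then its $\prec$-least element would be a record lying after $\ubar$. Thus $h(\ubar)$ is the minimum of $h$ on $S$. For the maximum, replace $h$ by $-h$.
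\end{proof}

\begin{lemma}\label{lem:test}
Let $\theta(x,\ybar)$ be a bounded formula with $m$ quantifiers over $D$, where $x$ is a single variable. There are functions $h_1(\ybar,\zbar),\ldots,h_r(\ybar,\zbar)$, with $r\geq 1$, which are $0$-definable in $\cR$ and have the following property. For each tuple $\bbar$ from $R$, the truth value of $\theta(x,\bbar)$ is constant on every convex subset of $R$ disjoint from
\[
Y_{\bbar}:=\{h_i(\bbar,\dbar):1\leq i\leq r,~\dbar\in D^m\}.
\]
\end{lemma}
\begin{proof}
Let $\Phi$ be the finite set of $\cL$-formulas $\varphi(x,\ybar,\zbar)$ from which the matrix of $\theta$ is built. Choose $r\geq 1$ so that, for all $\bbar$ and $\cbar$, the sets $\varphi(R,\bbar,\cbar)$ with $\varphi\in\Phi$ have at most $r$ boundary points in total. Let $h_i(\bbar,\cbar)$ be the $i$th of these points in increasing order, or $0$ if there are fewer than $i$.

Suppose $C$ is convex and disjoint from $Y_{\bbar}$. By o-minimality, $\varphi(x,\bbar,\dbar)$ has constant truth value on $C$ for each $\varphi\in\Phi$ and $\dbar\in D^m$. Since $x$ does not occur in the atomic $\cL'$-formulas of $\theta$, the same is true of $\theta(x,\bbar)$.
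\end{proof}

\begin{proposition}\label{prop:bounded}
Every formula is equivalent in $\cR_{\cD}$ to a bounded formula. If the languages are computable and $\Th(\cR)$ is decidable, then this bounded formula can be found effectively.
\end{proposition}
\begin{proof}
It suffices to treat $\exists x\,\theta(x,\ybar)$, where $\theta$ is bounded. Let $h_1,\ldots,h_r$ be given by Lemma \ref{lem:test}. We show that $\exists x\,\theta(x,\ybar)$ is equivalent to
\[
\bigvee_{1\leq i,j\leq r}\ \bigvee_{\epsilon\in\{-1,0,1\}}\exists\ubar,\vbar\in D^m\ \theta\left(\frac{h_i(\ybar,\ubar)+h_j(\ybar,\vbar)}{2}+\epsilon,\ \ybar\right).\tag{$\dagger$}
\]
The substitution for $x$ takes place inside $\cL$-formulas, so $(\dagger)$ is equivalent to a bounded formula. It clearly implies $\exists x\,\theta(x,\ybar)$.

Conversely, suppose $\theta(a,\bbar)$ holds, and set $Y=Y_{\bbar}$. If $a\in Y$ then $a=\frac{a+a}{2}$ witnesses $(\dagger)$. So assume $a\not\in Y$. By Lemma \ref{lem:extrema}$(a)$, the sets $\{\dbar\in D^m:h_i(\bbar,\dbar)<a\}$ and $\{\dbar\in D^m:h_i(\bbar,\dbar)>a\}$ are definable in $\cD$. By Lemma \ref{lem:extrema}$(b)$, the set $Y\cap(-\infty,a)$ is empty or has a maximum $y^-$, and $Y\cap(a,\infty)$ is empty or has a minimum $y^+$. Let $a'$ be $\frac{y^-+y^+}{2}$ if both exist, $y^-+1$ if only $y^-$ exists, and $y^+-1$ if only $y^+$ exists. The closed interval with endpoints $a$ and $a'$ misses $Y$. Hence $\theta(a',\bbar)$ holds, and $a'$ witnesses $(\dagger)$.

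If $\Th(\cR)$ is decidable, then a suitable $r$ in Lemma \ref{lem:test} can be found by search. The rest of the construction is explicit.
\end{proof}

\begin{theorem}\label{thm:DC}
The structure $\cR_{\cD}$ is definably complete and locally o-minimal, $D$ is pseudo-finite, and every subset of $D^k$ definable in $\cR_{\cD}$ is definable in $\cD$.
\end{theorem}
\begin{proof}
The last assertion follows from Proposition \ref{prop:bounded} and Lemma \ref{lem:extrema}$(a)$. Since $\cD$ is inductive, $D$ is then pseudo-finite by Remark \ref{rem:pf}.

Let $X\seq R$ be definable in $\cR_{\cD}$. Write $X=\theta(R,\bbar)$ with $\theta$ bounded, and let $Y=Y_{\bbar}$ be as in Lemma \ref{lem:test}. The preimage in $D^m$ of a definable subset of $Y$, under any of the maps $h_i(\bbar,\cdot)$, is definable in $\cD$. So Lemmas \ref{lem:extrema}$(b)$ and \ref{lem:test} give the following.
\begin{enumerate}
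\item Every nonempty definable subset of $Y$ has a minimum and a maximum.
\item Every convex set disjoint from $Y$ is contained in $X$ or disjoint from $X$.
\end{enumerate}
Given $a\in R$, we may use (1) to find $a'<a<a''$ such that $(a',a)$ and $(a,a'')$ miss $Y$. By (2), $X\cap(a',a'')$ is a finite union of points and intervals. This proves local o-minimality.

Now suppose $X$ is nonempty and bounded above. Add to $Y$ a point $x_0\in X$ and an upper bound for $X$. Properties (1) and (2) are unaffected. Let $y$ be the least element of $Y$ which is an upper bound for $X$. If $y\in X$ then $y=\sup X$. Otherwise $x_0<y$, and so $Y$ has a greatest element $y'$ below $y$. As $y'$ is not an upper bound, $X$ meets $(y',y)$. By (2), $X$ contains $(y',y)$, and again $y=\sup X$.
\end{proof}

It remains to transfer NIP. We use the following analogue, due to Chernikov and Simon, of the stability criterion in \cite{CaZi}.

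\begin{fact}\textnormal{\cite[Corollary 2.5]{ChSi}}\label{fact:ChSi}
Let $\cN$ be an NIP structure and let $A\seq N$. Suppose the structure induced on $A$ by the $0$-definable sets of $\cN$ is NIP. Suppose also that every formula is equivalent in $(\cN,A)$ to one of the form $Q_1z_1\in A\ldots Q_mz_m\in A\ \psi(\xbar,\zbar)$, with $\psi$ in the language of $\cN$. Then $(\cN,A)$ is NIP.
\end{fact}

\begin{proposition}\label{prop:NIP}
If $\cD$ is NIP then $\cR_{\cD}$ is NIP.
\end{proposition}
\begin{proof}
Let $\cN$ have universe $R\times D$, with a relation for each $\cL$-formula applied to first coordinates and a relation for each $\cL'$-formula applied to second coordinates. Quantifiers in $\cN$ can be eliminated one coordinate at a time. Since $\cR$ and $\cD$ are NIP, it follows that $\cN$ is NIP. Let $A=\{(d,d):d\in D\}$. By $(ii)$, the structure induced on $A$ is definable in $\cD$, and so it is NIP.

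The pair $(\cN,A)$ is $0$-definable in $\cR_{\cD}$. By Proposition \ref{prop:bounded}, a formula of $(\cN,A)$ in the variables $(x_1,y_1),\ldots,(x_n,y_n)$ is therefore expressed in $\cR_{\cD}$ by a bounded formula $\theta(\xbar,\ybar)$. For $\ybar\in D^n$, this is equivalent to
\[
\exists\ubar\in D^n\big(\ubar=\ybar\wedge\theta(\xbar,\ubar)\big).
\]
Now let the variables quantified over $D$ range over $A$ instead. Read the $\cL$-formulas of $\theta$ on first coordinates, and read $\ubar=\ybar$ and the $\cL'$-formulas on second coordinates. The result is equivalent to the original formula and, in prenex form, is as required by Fact \ref{fact:ChSi}. So $(\cN,A)$ is NIP. Finally, the first coordinate map interprets $\cR_{\cD}$ in $(\cN,A)$.
\end{proof}

Theorem \ref{thm:DC} and Proposition \ref{prop:NIP} together prove Theorem \ref{Athm:transfer}.

\section{Induced structure on sparse sets}\label{sec:sparse}

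Fix a complete o-minimal $\cL$-theory $T$ extending $\RCF$. In order to have a free choice of $\cD$ in Theorem \ref{Athm:transfer}, we want $D^{\indd}$ to be as weak as possible.

\begin{definition}
Let $\cR\models T$. A set $D\seq R$ is \textbf{sparse} if each $d\in D$ is greater than every element of $\dcl(\{e\in D:e<d\})$.
\end{definition}

\begin{example}
Let $T=\RCF$. Suppose that every element of $D$ is greater than every integer, and that $e>d^n$ whenever $d<e$ are in $D$ and $n\in\N$. When a nonzero polynomial over $\Q$ is evaluated at $d_1<\ldots<d_k$ from $D$, one monomial dominates all of the others. So each element of $\Q(d_1,\ldots,d_k)$, and hence of its real closure, is bounded by a power of $d_k$. Thus $D$ is sparse. This is the polynomial counterpart of the estimate in \cite[Section 7.1]{Co}, by which a nondegenerate signed sum from a geometric set is comparable to its largest term.
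\end{example}

We write $\forall^\infty z\,\varphi$ for $\exists w\,\forall z\,(z>w\rightarrow\varphi)$. The next observation is standard (compare \cite{BaBe} and \cite{FrMi2}).

\begin{proposition}\label{prop:sparse}
If $D$ is a sparse subset of $\cR\models T$, then every relation of $D^{\indd}$ is defined in $(D,<)$ by a quantifier-free formula without parameters. If $T$ is decidable, this formula can be found effectively.
\end{proposition}
\begin{proof}
Fix an $\cL$-formula $\varphi(z_1,\ldots,z_k)$ and elements $d_1<\ldots<d_k$ of $D$. The boundary points of $\varphi(d_1,\ldots,d_{k-1},R)$ lie in $\dcl(d_1,\ldots,d_{k-1})$, and hence below $d_k$. So $\varphi(\dbar)$ holds if and only if $\forall^\infty z_k\,\varphi(d_1,\ldots,d_{k-1},z_k)$ holds. Repeating this for $d_{k-1},\ldots,d_1$, we obtain
\[
\cR\models\varphi(\dbar)\quad\Longleftrightarrow\quad T\vdash\forall^\infty z_1\ldots\forall^\infty z_k\,\varphi(\zbar).
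\]
An arbitrary tuple from $D$ reduces to an increasing one after permuting and identifying variables. Thus the truth value of $\varphi$ depends only on the order type of the tuple, and it is computed from that order type by consulting $T$.
\end{proof}

We can now prove Corollary \ref{Acor}, in a more precise form.

\begin{corollary}\label{cor:realize}
Let $\cI$ be an inductive structure. There are a definably complete, locally o-minimal expansion $\cK$ of a model of $T$, a pseudo-finite set $D\seq K$, and an increasing bijection $I\to D$ under which, for all $k$, the subsets of $I^k$ definable in $\cI$ correspond to the subsets of $D^k$ definable in $\cK$. Moreover:
\begin{enumerate}[$(a)$]
\item if $\cI$ is NIP then $\cK$ is NIP;
\item if $T$ and $\Th(\cI)$ are decidable then $\Th(\cK)$ is decidable.
\end{enumerate}
\end{corollary}
\begin{proof}
Take constants $(d_i)_{i\in I}$ and consider the conditions $d_j>h(d_{i_1},\ldots,d_{i_k})$, where $k\geq 0$, $i_1,\ldots,i_k<j$, and $h$ is a $0$-definable function. Finitely many of these can be met in any model of $T$, by choosing the constants in increasing order of index. By compactness, some model of $T$ contains a sparse set $D=\{d_i:i\in I\}$ such that $i\mapsto d_i$ is strictly increasing. Let $\cR$ be the elementary substructure with universe $\dcl(D)$, and let $\cD$ be the copy of $\cI$ on $D$. By Proposition \ref{prop:sparse}, Theorem \ref{Athm:transfer} applies to $\cK=\cR_{\cD}$. This gives everything except $(b)$.

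For $(b)$, use Proposition \ref{prop:bounded} to convert a given sentence to a bounded one. Then use Proposition \ref{prop:sparse} to replace each $\cL$-formula in its matrix by a formula in the order. What remains is a sentence about $\cI$.
\end{proof}

\begin{corollary}\label{cor:conservative}
Let $\sigma$ be a sentence in a relational language containing $<$. The following are equivalent.
\begin{enumerate}[$(i)$]
\item In every definably complete field, $\sigma$ holds on every nonempty pseudo-finite set, with the inherited order and any definable interpretation of the other symbols.
\item $\sigma$ is provable from the axioms for linear orders and the scheme stating that every nonempty definable set has a least and a greatest element.
\end{enumerate}
\end{corollary}
\begin{proof}
By the completeness theorem, $(ii)$ says that $\sigma$ holds in all inductive structures. The structures in $(i)$ are inductive by Remark \ref{rem:pf}, and every inductive structure is isomorphic to one of them by Corollary \ref{cor:realize}.
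\end{proof}

\section{Inductive structures from irrational rotations}\label{sec:rotation}

We now look for inductive structures in which counting fails. Informally, we replace each point of a circle by a copy of $\Z$, rotate the circle, and distort the copies of $\Z$ along the way. An irrational rotation never returns a copy to itself, and this prevents a formula from detecting the distortion. The idea of altering a map along a cut which the resulting structure cannot define is due to Meir \cite{Me}.

Let $J=\R\times\Z$, ordered lexicographically. Define $s(t,m)=(t,m+1)$ and $\tau(t,m)=(t+1,m)$, so that $s$ is the successor function of $J$. Set
\[
I=\{x\in J:(0,0)\leq x\leq (1,-1)\}.
\]
Every orbit of the group generated by $\tau$ meets $I$ exactly once. Let $\alpha=\sqrt{2}-1$.

\begin{definition}$~$
\begin{enumerate}
\item Define $g_1,g_2\colon J\to J$ by
\[
g_1(t,m)=\begin{cases}(t+\alpha,m+1) & \text{if $t\in\Z$ and $m\geq 0$,}\\ (t+\alpha,m) & \text{otherwise,}\end{cases}
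\qquad g_2(t,m)=(t+\alpha,2m).
\]
\item For $k\in\{1,2\}$ and $x\in I$, let $f_k(x)$ be whichever of $g_k(x)$ and $\tau^{-1}g_k(x)$ lies in $I$. Let $\cI_k=(I,<,f_k)$.
\end{enumerate}
\end{definition}

\begin{remark}\label{rem:paradox}
Each $g_k$ is injective and commutes with $\tau$, and so each $f_k$ is injective. The image of $g_1$ omits exactly the $\tau$-orbit of $(\alpha,0)$. Hence $f_1$ is a bijection from $I$ to $I\backslash\{(\alpha,0)\}$. The image of $f_2$ consists of the points of $I$ with even second coordinate, and $s$ maps this set bijectively onto its complement in $I$. Hence $I$ is the disjoint union of the images of the injections $f_2$ and $sf_2$, both of which are definable in $\cI_2$.
\end{remark}

Given maps $w,w^*\colon J\to J$, we say $w^*$ is \emph{adjoint} to $w$ if
\[
w(x)\leq y\quad\Longleftrightarrow\quad x\leq w^*(y)
\]
for all $x,y\in J$. The maps $g_1$ and $g_2$ have the adjoints
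\[
g_1^*(t+\alpha,m)=\begin{cases}(t,m-1) & \text{if $t\in\Z$ and $m\geq 0$,}\\ (t,m) & \text{otherwise,}\end{cases}
\qquad g_2^*(t+\alpha,m)=\left(t,\lfloor m/2\rfloor\right).
\]
Let $G_k$ be the monoid generated under composition by $s^{\pm1}$, $\tau^{\pm1}$, $g_k$, and $g_k^*$.

Call $C\seq I$ \emph{nearly periodic} if it differs by a finite set from $I\cap(\R\times P)$, for some periodic (possibly empty) set $P\seq\Z$. The nearly periodic sets form a Boolean algebra. If $C$ is nearly periodic and infinite, then $C$ has \emph{bounded gaps}: there is $N\geq 1$ such that $C$ meets every subset of $I$ of the form $\{x,s(x),\ldots,s^{N-1}(x)\}$.

\begin{lemma}\label{lem:monoid}
Fix $k\in\{1,2\}$ and $w\in G_k$.
\begin{enumerate}[$(a)$]
\item $w$ has an adjoint in $G_k$.
\item The set $C_w=\{x\in I:x\leq w(x)\}$ is nearly periodic.
\end{enumerate}
\end{lemma}
\begin{proof}
Part $(a)$. If $v$ and $w$ have adjoints, then $w^*v^*$ is adjoint to $vw$. So it is enough to consider the generators. The adjoints of $s^{\pm1}$ and $\tau^{\pm1}$ are their inverses. The adjoint of $g_k^*$ is $s^{-1}g_ks$, since
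\[
g_k^*(x)\leq y\iff s(y)\not\leq g_k^*(x)\iff g_ks(y)\not\leq x\iff x\leq s^{-1}g_ks(y).
\]

Part $(b)$. Write $w$ as a word in the generators. Let $a$ be the number of occurrences of $g_k$ minus the number of occurrences of $g_k^*$, and let $c$ be the sum of the exponents of $\tau$. Then $w$ adds $a\alpha+c$ to the first coordinate of every point. If $a\alpha+c\neq 0$, then $C_w$ is $I$ or $\emptyset$. Since $\alpha$ is irrational, we may therefore assume $a=c=0$.

Suppose $k=1$. Write $v\sim v'$ if $v$ and $v'$ agree outside finitely many $\tau$-orbits. All elements of $G_1$ are finite-to-one and commute with $\tau$, and so $\sim$ is a congruence on $G_1$. The map $g_1^*g_1$ is the identity, $g_1g_1^*$ is the identity outside the orbit of $(\alpha,0)$, and $g_1s$ agrees with $sg_1$ outside the orbit of $(0,-1)$. Thus $G_1/{\sim}$ is an abelian group in which $g_1^*$ is the inverse of $g_1$. It follows that $w\sim s^b$ for some $b\in\Z$, and so $C_w$ is finite or cofinite in $I$.

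Suppose $k=2$. Then $w(t,m)=(t,\psi(m))$, where $\psi$ is a composition of the maps $m\mapsto m\pm1$, $m\mapsto 2m$, and $m\mapsto\lfloor m/2\rfloor$. The last two occur equally often, say $\ell$ times each. Follow the inputs $m$ and $m+2^\ell$ through this composition. Their difference is even before each halving, and is again $2^\ell$ at the end. So $\psi(m)-m$ has period $2^\ell$, and $C_w$ is nearly periodic.
\end{proof}

\begin{proposition}\label{prop:inductive}
The structures $\cI_1$ and $\cI_2$ are inductive.
\end{proposition}
\begin{proof}
Fix $k\in\{1,2\}$. By a \emph{term} we mean a constant from $J$ or an expression $w(y)$, with $w\in G_k$ and $y$ a variable. A \emph{simple formula} is a Boolean combination of inequalities $u\leq v$ between terms, interpreted in $J$. Substituting a term for a variable in a simple formula yields a simple formula.

We first put a simple formula $\theta(x,\ybar)$ in a normal form. For any term $u$ and any $w\in G_k$, Lemma \ref{lem:monoid}$(a)$ gives
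\[
w(x)\leq u\iff x\leq w^*(u),\qquad u\leq w(x)\iff x\not\leq w^*s^{-1}(u).
\]
Also, $x\not\leq u$ is equivalent to $s(u)\leq x$. Therefore $x\in I\wedge\theta(x,\ybar)$ is equivalent to a finite disjunction of formulas
\[
\rho(\ybar)\wedge\chi(x)\wedge\bigwedge_i u_i\leq x\wedge\bigwedge_j x\leq v_j.\tag{$\dagger\dagger$}
\]
Here $\rho$ is simple, $\chi$ is a Boolean combination of formulas $x\leq w(x)$, and $u_i,v_j$ are terms not involving $x$. We include $\min I$ among the $u_i$ and $\max I$ among the $v_j$. By Lemma \ref{lem:monoid}$(b)$, the set $C=\{x\in I:\chi(x)\}$ is nearly periodic.

\medskip

\noit{Claim}: If $\theta(x,\ybar)$ is simple, then $\exists x\in I\,\theta(x,\ybar)$ is equivalent to a simple formula.

\noit{Proof}: It suffices to eliminate $x$ from $(\dagger\dagger)$. If $C$ is finite, take the disjunction of the formulas obtained by substituting its elements for $x$. Otherwise, let $N$ bound the gaps of $C$. Fix a value of $\ybar$ for which $(\dagger\dagger)$ has a solution, and set $u=\max_i u_i$ and $v=\min_j v_j$. If $s^{N-1}(u)\leq v$, then one of $u,s(u),\ldots,s^{N-1}(u)$ lies in $C$ and is a solution. If $s^{N-1}(u)>v$, then every solution is on this list. So we may take the disjunction of the formulas obtained by substituting $s^n(u_i)$ for $x$, over all $i$ and all $0\leq n<N$.\claim

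\medskip

The order on $I$ and the graph of $f_k$ are given by simple formulas. By the claim, so is every set definable in $\cI_k$. The normal form now shows that each definable subset of $I$ is a finite union of sets $C\cap[u,v]$, with $C$ nearly periodic and $u,v\in I$. Since $C$ is finite or has bounded gaps, such a set is empty or has a least and a greatest element.
\end{proof}

\begin{corollary}\label{cor:sum}
Let $\cI$ be the disjoint union of $\cI_1$ and $\cI_2$, with a predicate for each part, ordered so that $\cI_1$ precedes $\cI_2$. Then $\cI$ is inductive and NIP, and $\Th(\cI)$ is decidable.
\end{corollary}
\begin{proof}
In a disjoint union, once each free variable is assigned to one of the parts, every formula is effectively equivalent to a Boolean combination of formulas about the separate parts \cite{FeVa}. So a definable subset of $\cI$ is the union of a set definable in $\cI_1$ and a set definable in $\cI_2$. Hence $\cI$ is inductive.

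For the same reason, the disjoint union of $(\R,+,\cdot,<)$ and $(\Z,+,<)$ is NIP and has a decidable theory, since this is true of both parts. As $\alpha$ is algebraic, $\cI$ is interpretable without parameters in that disjoint union.
\end{proof}

\section{Maps without fixed points}\label{sec:fixed}

A bijection $f\colon D\to D\backslash\{d_0\}$ describes a directed graph with one source and no sink. The passage from such graphs to Brouwer functions is familiar in complexity theory, from Hirsch, Papadimitriou, and Vavasis \cite{HPV}, Papadimitriou \cite{Pa}, and, in the plane, Chen and Deng \cite{ChDe}. We need a version which uses only the order on $D$, since our grid is far from evenly spaced. We record the graph by integer winding numbers along the edges of the grid, so that crossings need no separate treatment.

\begin{theorem}\label{thm:fixed}
Let $\cK$ be a definably complete field. Suppose $D\seq K$ is pseudo-finite, $d_0\in D$, and $f\colon D\to D\backslash\{d_0\}$ is a definable bijection. Then $\cK$ defines a continuous map $[0,1]^2\to[0,1]^2$ with no fixed point.
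\end{theorem}
\begin{proof}
Set $p=\min D$, $q=1+\max D$, and $Q=[p,q]^2$. After an affine change of coordinates, it is enough to find such a map on $Q$. For $d\in D$, let $d^+$ be the next element of $D\cup\{q\}$. By Remark \ref{rem:pf}, $d^+$ exists and the \emph{cells}
\[
Q_{d,e}=[d,d^+]\times[e,e^+]\qquad(d,e\in D)
\]
cover $Q$. Two distinct cells meet in a common side, in a common corner, or not at all. Each point of $Q$ has a neighborhood in $Q$ which is covered by at most four cells.

Write $\one[P]$ for $1$ if $P$ holds and $0$ otherwise. For $d,e\in D$ and $x,y\in D\cup\{q\}$, define
\begin{align*}
a(d,y) &= \one[d<y]-\one[f(d)<y],\\
b(x,e) &= \one[e<x]-\one[e=f(d')\text{ for some $d'\in D$ with $d'<x$}],\\
c(d,e) &= \one[d=e]-\one[f(d)=e].
\end{align*}
These functions are definable and take values in $\{-1,0,1\}$. Using injectivity of $f$ for the second equality, we have
\begin{equation}\label{eq:closed}
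a(d,e^+)-a(d,e)=c(d,e)=b(d^+,e)-b(d,e).
\end{equation}
Since the image of $f$ is $D\backslash\{d_0\}$, we also have
\begin{equation}\label{eq:boundary}
a(d,p)=a(d,q)=b(p,e)=0\qquad\text{and}\qquad b(q,e)=\one[e=d_0].
\end{equation}

Let $S$ be the segment $\{q\}\times[d_0,d_0^+]$ of the boundary $\partial Q$. Choose a continuous map $\pi\colon[0,1]\to\partial Q$, with finitely many affine pieces, such that $\pi(0)=\pi(1)$, $\pi$ is injective on $[0,1)$, and
\[
\pi(\eta/2)=\big(q,\ d_0+\eta(d_0^+-d_0)\big)\qquad\text{for $0\leq\eta\leq 1$.}
\]
Thus $\pi$ runs along $S$ during $[0,\frac12]$ and around the rest of $\partial Q$ during $[\frac12,1]$. Extend $\pi$ to $[-4,4]$ with period $1$. The extension is continuous and definable.

On the cell $Q_{d,e}$, use the coordinates $\xi=\frac{x-d}{d^+-d}$ and $\eta=\frac{y-e}{e^+-e}$, and set
\[
F(x,y)=\pi\left(\tfrac14+a(d,e)\xi+b(d,e)\eta+c(d,e)\xi\eta\right).
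\]
By \eqref{eq:closed} and the periodicity of $\pi$, the values on the sides of the cell are
\begin{equation}\label{eq:sides}
F(x,y)=\begin{cases}\pi\left(\frac14+a(d,y)\xi\right) & \text{if $y\in\{e,e^+\}$,}\\[2pt] \pi\left(\frac14+b(x,e)\eta\right) & \text{if $x\in\{d,d^+\}$.}\end{cases}
\end{equation}
These values depend only on the side, and every corner is sent to $\pi(\frac14)$. So the definitions on different cells agree on overlaps, and we obtain a definable map $F\colon Q\to\partial Q$. It is continuous because, near any point, it is glued from at most four continuous maps on closed sets.

A fixed point of $F$ would lie in $\partial Q$. By \eqref{eq:boundary} and \eqref{eq:sides}, $F$ sends all of $\partial Q\backslash S$ to the point $\pi(\frac14)$, which lies in $S$. A point of $S$ has the form $\pi(\eta/2)$ with $0\leq\eta\leq 1$, and $F$ sends it to $\pi(\frac14+\eta)$. The two arguments of $\pi$ differ by $\frac14+\frac{\eta}{2}\in[\frac14,\frac34]$, and so the two points are distinct. Thus $F$ has no fixed point.
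\end{proof}

\begin{proof}[Proof of Theorem \ref{Athm:main}]
Apply Corollary \ref{cor:realize} to the structure $\cI$ of Corollary \ref{cor:sum}. The resulting expansion $\cK$ is definably complete, locally o-minimal, and NIP, and its theory is decidable if $T$ is. The images of $\cI_1$ and $\cI_2$ in $K$ are definable subsets of a pseudo-finite set, and so they are pseudo-finite. By Remark \ref{rem:paradox}, they witness $(a)$ and $(b)$ respectively. Part $(c)$ follows from $(a)$ and Theorem \ref{thm:fixed}.
\end{proof}

In dimension $1$, Brouwer's theorem follows from the intermediate value theorem, and so holds in every definably complete field. The usual arguments spread the failure in dimension $2$ to other classical results.

\begin{corollary}
The structure $\cK$ of Theorem \ref{Athm:main} defines
\begin{enumerate}[$(a)$]
\item a continuous map $[0,1]^n\to[0,1]^n$ with no fixed point, for each $n\geq 2$,
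\item a continuous retraction of the closed unit disc $B\seq K^2$ onto the circle $S^1$, and
\item a continuous odd map $S^2\to S^1$, so that the Borsuk--Ulam theorem fails in $\cK$.
\end{enumerate}
\end{corollary}
\begin{proof}
For $(a)$, take a product with the identity. For $(b)$, note that $B$ is semialgebraically homeomorphic to the square, and so there is a definable continuous $F\colon B\to B$ with no fixed point. Let $\lambda(x)$ be the larger root of the quadratic equation $\|x+\lambda(x-F(x))\|^2=1$. Then $\lambda$ is continuous and vanishes on $S^1$, and so $r(x)=x+\lambda(x)(x-F(x))$ is a retraction. For $(c)$, send $(x,z)\in S^2\seq B\times K$ to $r(x)$ if $z\geq 0$, and to $-r(-x)$ if $z\leq 0$.
\end{proof}

Theorem \ref{thm:fixed} derives a form of the pigeonhole principle from Brouwer's theorem. We do not know whether there is an implication in the other direction.

\begin{question}
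Suppose $\cK$ is a definably complete field in which statement (1) of Problem \ref{prob} holds. Does statement (2) hold in $\cK$?
\end{question}

\section{Lengths of intervals}\label{sec:length}

Fornasiero and Hieronymi \cite{FoHi} define outer measure in a definably complete field $\cK$ using definable covers by open intervals, indexed by closed discrete sets, for which the partial sums of the lengths form a definable function. The outer measure of a set is the infimum of the total lengths of such covers, taken in the order completion of $K$. We will only need pseudo-finite index sets.

\begin{definition}
Let $E\seq K$ be nonempty and pseudo-finite, with successor function $d\mapsto d^+$. Let $(U_d)_{d\in E}$ be a definable family of bounded open intervals, and write $|U_d|$ for the length of $U_d$. The family has \textbf{total length} $\ell$ if there is a definable $H\colon E\to K$ such that
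\[
H(\min E)=|U_{\min E}|,\qquad H(d^+)=H(d)+|U_{d^+}|\ \text{ for $d<\max E$},
\]
and $H(\max E)=\ell$.
\end{definition}

There is at most one such $H$, since two of them could not have a first point of disagreement. To make the sums definable we give up sparsity, and apply Theorem \ref{Athm:transfer} to an evenly spaced set. The induced structure then contains bounded arithmetic, and the elementary construction of Section \ref{sec:rotation} must be replaced by Ajtai's theorem that $I\Delta_0(F)$ does not prove the bijective pigeonhole principle for $F$.

\begin{fact}\textnormal{(Ajtai \cite{Aj}; see also \cite[Chapter 12]{Kr})}\label{fact:Ajtai}
There are a structure $(N,+,\cdot,<,F)$ and a nonzero $n\in N$ such that:
\begin{enumerate}[$(i)$]
\item $(N,+,\cdot,<)$ is the nonnegative part of a discretely ordered commutative ring,
\item induction holds for all formulas in the language $\{0,1,+,\cdot,<,F\}$, with parameters, whose quantifiers are bounded by terms, and
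\item the binary relation $F$, restricted to $[0,n]\times[0,n-1]$, is the graph of a bijection from $[0,n]$ to $[0,n-1]$.
\end{enumerate}
\end{fact}

\begin{proof}[Proof of Theorem \ref{Athm:length}]
Take $N$ and $n$ as in Fact \ref{fact:Ajtai}. Let $D$ and $E$ be the intervals $[0,n]$ and $[0,n-1]$ of $N$, and let $f\colon E\to D$ be the inverse of the given bijection. Let $\cR$ be the real closure of the ordered field generated by $D$, so that $R=\dcl(D)$. Let $\cD$ be the expansion of $D^{\indd}$ by the graph of $f$.

By quantifier elimination for $\RCF$, each relation of $D^{\indd}$ is a Boolean combination of inequalities between polynomials with coefficients in $\N$. Hence each $X\seq D$ definable in $\cD$ is defined in $N$ by a formula as in Fact \ref{fact:Ajtai}$(ii)$. If $X$ is nonempty, then the least number principle for such formulas, applied to $X$ and to $\{n-x:x\in X\}$, shows that $X$ has a least and a greatest element. So $\cD$ is inductive. By Theorem \ref{Athm:transfer}, $\cK=\cR_{\cD}$ is definably complete and locally o-minimal, and $D$ and $E$ are pseudo-finite.

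Set $\epsilon=\frac{1}{4n(n+1)}$ and, for $d\in E$, define
\[
U_d=\left(\frac{f(d)}{n+1}-\epsilon,\ \frac{f(d)+1}{n+1}+\epsilon\right).
\]
Given $x\in[0,1]$, let $e$ be the greatest element of $D$ with $e\leq(n+1)x$. Then $(n+1)x\leq e+1$, and so $x\in U_{f^{-1}(e)}$. Thus $(U_d)_{d\in E}$ covers $[0,1]$. Each interval has length $\delta=\frac{1}{n+1}+2\epsilon$, and so the definable function $H(d)=(d+1)\delta$ shows that the total length is
\[
n\delta=\frac{n}{n+1}+\frac{1}{2(n+1)}=1-\frac{1}{2(n+1)}<1.\qedhere
\]
\end{proof}

This refutes statement (3) of Problem \ref{prob}. However, $n$ is necessarily nonstandard, and so our cover saves only an infinitesimal amount. The set in Theorem \ref{Athm:main}$(b)$ loses a factor of two in size, but it is sparse, and so cannot be used in the same way to index intervals of equal length.

\begin{question}
Is there a definably complete field in which $[0,1]$ is covered by a definable family of open intervals of total length at most $\frac12$?
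\end{question}

\end{document}
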